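\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\DeclareMathOperator{\Vol}{Vol}

\title{Separated sets in Euclidean Ramsey theory and the chromatic number of space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Call a set $K\subset\E^n$ avoidable if some red/blue coloring of $\E^n$ has no red pair at distance $1$ and no blue congruent copy of $K$. Improving a theorem of Conlon and Fox, Currier, Mody, Xie and Zhang (2026) proved that a $1$-separated set of diameter at most $R-1$ is avoidable once it has $(6.79+o(1))^n\log R$ points. We lower the base to $3\sqrt3/2=2.598\ldots$. This is the base in the best known upper bound for the chromatic number of $\E^n$, and it cannot be lowered without improving that bound. We also identify the optimal base in two neighboring problems. If the separation hypothesis is dropped, and $|K|$ is replaced by the normalized volume of the $\frac12$-neighborhood of $K$, then the optimal base is exactly $3$. For $t$-separated sets with $t\to\infty$ arbitrarily slowly, it is the growth rate of the chromatic number itself.
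\end{abstract}

\section{Introduction}

Throughout, $\E^n$ is $\mathbb{R}^n$ with the Euclidean distance, and $n\ge2$. A set is \emph{$t$-separated} if no two of its points are closer than $t$, and $\ell_m$ is an $m$-term arithmetic progression with a step of length $1$. A \emph{copy} always means a congruent copy. The notation $\E^n\to(\ell_2,K)$ says that every red/blue coloring of $\E^n$ contains a red copy of $\ell_2$ or a blue copy of $K$, and $\E^n\not\to(\ell_2,K)$ is its negation. The chromatic number $\chi(\E^n)$ is the least number of colors in a coloring of $\E^n$ with no monochromatic $\ell_2$.

The problem of deciding which sets $K$ satisfy $\E^n\to(\ell_2,K)$ goes back to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{E75}, and is closely tied to the problem of estimating $\chi(\E^n)$. The following results form the background to ours.

\begin{itemize}
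\item $\E^2\to(\ell_2,K)$ for all four-point sets $K$ (Juh\'asz \cite{J79}), but not for all eight-point sets (Csizmadia and T\'oth \cite{CT94}).
\item $\E^2\to(\ell_2,\ell_5)$ (Tsaturian \cite{T17}), and in fact $\E^2\to(\ell_2,\ell_7)$ (Hoff, Hu and Liu \cite{HHL}).
\item $\E^n\to(\ell_2,K)$ whenever $|K|<\chi(\E^n)$ (Szlam \cite{S01}; see also \cite{CF19}).
\item $\chi(\E^n)\le(3+o(1))^n$ (Larman and Rogers \cite{LR72}). Hoffman \cite{H26} recently reduced the base to $3\sqrt3/2$, and Davies \cite{D26b} gave a short proof that $\chi(\E^n)\le41n\log n\,(3\sqrt3/2)^n$.
\item $\chi(\E^n)\ge(2+o(1))^n$ (Davies \cite{D26a}).
\end{itemize}

Conlon and Fox \cite{CF19} proved a counterpart to Szlam's result: if $K$ is $1$-separated, has diameter at most $R-1$ and has more than $10^{4n}\log_2R$ points, then $\E^n\not\to(\ell_2,K)$. Currier, Mody, Xie and Zhang \cite{CMXZ} weakened the size condition to $|K|\ge Cn^6\max\{5^n,C_K\}\log R$, where $C_K$ bounds the number of points of $K$ at distance less than $5$ from any one of them. This gives the base $6.79$ for all $1$-separated sets, and the base $5$ for lines and other locally sparse sets. Our first theorem improves both.

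\begin{theorem}\label{thm:sep}
Let $R>2$, and let $K\subset\E^n$ be $1$-separated with diameter at most $R-1$. If
\[
|K|\ge Cn^2\left(\frac{3\sqrt3}{2}\right)^n\log(nR),
\]
where $C$ is a sufficiently large absolute constant, then $\E^n\not\to(\ell_2,K)$.
\end{theorem}

By Szlam's result, every $K$ with $\E^n\not\to(\ell_2,K)$ gives the bound $\chi(\E^n)\le|K|$. A smaller base in Theorem \ref{thm:sep}, even for $K=\ell_m$ alone, would therefore improve Hoffman's bound on the chromatic number.

Our second theorem removes the separation hypothesis. For a finite set $K\subset\E^n$ we put
\[
v(K):=\frac{\Vol(K+B_{1/2})}{\Vol(B_{1/2})},
\]
where $B_{1/2}$ is the ball of radius $1/2$ about the origin. If $K$ is $1$-separated then $v(K)=|K|$. The next statement therefore also strengthens the bound of \cite{CMXZ}, and here the base is best possible.

\begin{theorem}\label{thm:vol}
Let $R>2$, and let $K\subset\E^n$ be any finite set with diameter at most $R-1$. If
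\[
v(K)\ge Cn^6\,3^n\log(nR),
\]
where $C$ is a sufficiently large absolute constant, then $\E^n\not\to(\ell_2,K)$. On the other hand, for every $n$ there is a finite $K\subset\E^n$ with diameter at most $2$ such that $v(K)>3^n-2$ and $\E^n\to(\ell_2,K)$.
\end{theorem}

If instead the separation is increased, then the chromatic number itself can take the place of its best known upper bound.

\begin{theorem}\label{thm:chi}
Let $t\ge6$ and $R>2$, and let $K\subset\E^n$ be $t$-separated with diameter at most $R-1$. If
\[
|K|\ge Cn^4\left(1+\frac2t\right)^n\chi(\E^{n+2})\log R,
\]
where $C$ is a sufficiently large absolute constant, then $\E^n\not\to(\ell_2,K)$.
\end{theorem}

To see in what sense this is sharp, let $t=t(n)\to\infty$, and let $R=R(n)\ge t\chi(\E^n)$ satisfy $\log R=e^{o(n)}$. Let $f(n)$ be the largest size of a $t$-separated $K$ with diameter at most $R-1$ and $\E^n\to(\ell_2,K)$. Szlam's result and Theorem \ref{thm:chi} give
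\[
\chi(\E^n)-1\le f(n)\le e^{o(n)}\chi(\E^{n+2}),
\]
so $f(n)^{1/n}$ and $\chi(\E^n)^{1/n}$ have the same upper and lower limits. The size $e^{o(n)}\chi(\E^{n+2})\log R$ also suffices for $1$-separated sets of affine dimension $d=o(n)$. Indeed, such a set has a $t$-separated subset of relative size at least $(2t+1)^{-d}$, and we may take $t=n/d$. We have not been able to show that this size suffices for \emph{all} $1$-separated sets. That would follow from Theorem \ref{thm:sep} if $3\sqrt3/2$ is the true growth rate of $\chi(\E^n)$.

As in \cite{CF19,CMXZ}, we choose a random periodic red set and take a union bound over the positions of $K$. Our red sets are built around the points of a Poisson process. For Theorem \ref{thm:sep} we use the trimmed balls behind the new bound on $\chi(\E^n)$ \cite{H26,D26b}, in the form given by Davies. That bound requires only the probability that one point is red. We need the probability that all of $K$ is blue to be essentially as small as for independent points, even when $K$ lies in a ball of constant radius. We obtain this from a tail bound which takes the place of Suen's inequality in \cite{CMXZ}. For Theorem \ref{thm:vol}, conflicts between balls are settled by a random tournament. For Theorem \ref{thm:chi}, the balls are filled with a pattern extracted from a nearly extremal set in $\E^{n+2}$.

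Section \ref{sec:prelim} contains the geometric and probabilistic lemmas. Section \ref{sec:mains} sets up the framework shared by the three colorings, and the three theorems are proved in Sections \ref{subsec:sep}, \ref{subsec:vol} and \ref{subsec:chi}.

\section{Preliminaries and Notation}\label{sec:prelim}

We write $B_r(q)$ for the closed ball in $\E^n$ with radius $r$ and center $q$, and $B_r=B_r(0)$. Logarithms are natural, and $X\lesssim Y$ means $X\le CY$ with $C$ absolute. A set has \emph{margin} $\epsilon$ if no distance between two of its points lies in $[1-2\epsilon,1+2\epsilon]$.

\subsection{A packing lemma}

In place of the Kabatyanskii--Levenshtein bound used in \cite{CMXZ}, an elementary estimate will be enough. It uses Blichfeldt's idea \cite{B29} of enlarging the balls of a packing.

\begin{lemma}\label{lem:pack}
A $1$-separated set in $\E^n$ has at most $50$ points in any ball of radius $7/10$, and at most $100(5/2)^n$ points in any ball of radius $8/5$.
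\end{lemma}

\begin{proof}
If $x_1,\dots,x_k\in B_{7/10}(q)$ are $1$-separated, then
\[
\binom k2\le\sum_{i<j}\|x_i-x_j\|^2\le k\sum_i\|x_i-q\|^2\le0.49k^2,
\]
so $k\le50$. Now let $x_1,\dots,x_k\in B_{8/5}(q)$ be $1$-separated. The points $y\in B_{7/10}(x_i)$ with $\langle y-x_i,x_i-q\rangle\le0$ make up at least half of that ball, and satisfy $\|y-q\|^2\le0.49+2.56=3.05$. By the first part, no point lies in more than $50$ of the balls $B_{7/10}(x_i)$. Comparing volumes gives $k\le100(3.05/0.49)^{n/2}\le100(5/2)^n$.
\end{proof}

\subsection{A tail bound for Poisson processes}

Let $P$ be a Poisson process of intensity $\lambda$ on a bounded Borel set $\Omega\subset\E^n$, and let $\nu=\lambda\Vol$. We use the multivariate Mecke formula \cite[Theorem 4.4]{LP17}: for Borel $g\ge0$, the expected sum of $g(y_1,\dots,y_k)$ over ordered $k$-tuples of distinct points of $P$ is $\int_{\Omega^k}g\,d\nu^k$.

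Given $U\subset\Omega$ and $\Gamma\subset U\times\Omega$, call a point $p\in P\cap U$ \emph{free} if there is no $q\in P\setminus\{p\}$ with $(p,q)\in\Gamma$. The proof of the next lemma counts disjoint families, in the spirit of Erd\H{o}s and Tetali \cite{ET90}.

\begin{lemma}\label{lem:free}
Suppose that $U$ and $\Gamma$ are Borel, and that for all $p_0\in U$ and $q_0\in\Omega$,
\begin{equation}\label{eq:sections}
\nu\{q:(p_0,q)\in\Gamma\}\le\frac1{100}\qquad\text{and}\qquad\nu\{p:(p,q_0)\in\Gamma\}\le\frac1{100}.
\end{equation}
Let $\mu=\nu(U)$. With probability at least $1-2e^{-\mu/12}$ there are at least $\mu/4$ free points.
\end{lemma}

\begin{proof}
Call distinct $y,z\in\Omega$ adjacent if $(y,z)\in\Gamma$ or $(z,y)\in\Gamma$, and let $d(y)$ be the $\nu$-measure of the set of points adjacent to $y$. By \eqref{eq:sections}, $d(y)\le1/50$ and $\int d(y)\,d\nu(y)\le\mu/50$. Let $I$ be the number of non-isolated vertices in the graph induced on $P$. There are at least $|P\cap U|-I$ free points.

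A \emph{star} consists of a point of $P$ and a set of $j\ge1$ of its neighbors in $P$, and has weight $e^{j+1}$. Let $W$ be the sum, over all families of pairwise vertex-disjoint stars, of the product of the weights; the empty family contributes $1$. A minimal set of edges covering all non-isolated vertices is a vertex-disjoint union of stars, so $W\ge e^I$. By the Mecke formula, families of $m$ stars contribute $S^m/m!$ to $\Ex W$, where
\[
S=\sum_{j\ge1}\frac{e^{j+1}}{j!}\int d(y)^j\,d\nu(y)\le\sum_{j\ge1}\frac{e^{j+1}}{j!}\cdot\frac{\mu}{50^j}=e\bigl(e^{e/50}-1\bigr)\mu\le\frac\mu6.
\]
Hence $\Ex e^I\le e^{\mu/6}$, and Markov's inequality gives $\Prob(I\ge\mu/4)\le e^{-\mu/12}$. Finally, $|P\cap U|$ is Poisson with mean $\mu$, so $\Prob(|P\cap U|\le\mu/2)\le e^{-\mu/8}$ by the Chernoff bound.
\end{proof}

\subsection{Dense sets with a margin}

This subsection is needed only for Theorem \ref{thm:chi}. Let $m_1(\E^d)$ be the supremum of the upper densities of measurable subsets of $\E^d$ containing no $\ell_2$. Davies \cite[Theorem 1.1]{D26a} proved that the ordinary and measurable chromatic numbers of $\E^d$ agree for $d\ge4$. We use the following consequence.

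\begin{theorem}[Davies]\label{thm:davies}
For $d\ge4$ we have $m_1(\E^d)\ge1/\chi(\E^d)$.
\end{theorem}

A union bound over copies of $K$ requires a set with a quantitative margin. We obtain one by giving up two dimensions.

\begin{lemma}\label{lem:margin}
There is a periodic Borel set $Y\subset\E^n$ with density at least $1/(4\chi(\E^{n+2}))$ and with margin $\epsilon$, for some $0<\epsilon\le1/(100n)$ satisfying $\log(1/\epsilon)\lesssim n^2$.
\end{lemma}

We first show that two evenly spread planar sets realize a whole interval of distances. This is a simple case of a Fourier argument of Bourgain \cite{B86}; compare also Bukh's zooming-out lemma \cite{B08}.

\begin{lemma}\label{lem:planar}
There is an absolute constant $C_1\ge1$ with the following property. Let $0<\gamma<1$, and divide $[0,1)^2$ into $b^2$ equal squares, where $b\ge C_1\gamma^{-10}$. Suppose that each of the Borel sets $F,G\subset[0,1)^2$ has density at least $\gamma$ in at least nine tenths of these squares. Then every $\rho\in[1/20,1/10]$ is the distance between a point of $F$ and a point of $G$.
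\end{lemma}

\begin{proof}
Let $\sigma$ be the uniform probability measure on the circle of radius $\rho$ about $0$. Let $f,g$ be obtained by averaging $1_F,1_G$ over each small square, and set them to zero outside $[0,1)^2$. If $\|u\|\le1/10$, the unit square meets its translate by $u$ in area at least $0.81$. Thus $f(z)g(z-u)\ge\gamma^2$ on a set of area at least $0.61$, and so $\langle f,g*\sigma\rangle\ge\gamma^2/2$.

Let $h$ be $1_F-f$ or $1_G-g$. Then $|h|\le1$ and $h$ has mean zero on each small square, so $|\hat h(\xi)|\lesssim\|\xi\|/b$. Also $|\hat\sigma(\xi)|=|J_0(2\pi\rho\|\xi\|)|\lesssim\min\{1,\|\xi\|^{-1/2}\}$. Applying Plancherel's theorem and splitting the integral at $\|\xi\|=b^{2/5}$, we get
\[
\|h*\sigma\|_2^2\lesssim b^{8/5}b^{-2}+b^{-2/5}\|h\|_2^2\lesssim b^{-2/5}.
\]
Consequently
\[
|\langle1_F,1_G*\sigma\rangle-\langle f,g*\sigma\rangle|\le\|(1_F-f)*\sigma\|_2+\|(1_G-g)*\sigma\|_2\lesssim b^{-1/5}.
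\]
If $C_1$ is large, the left side is less than $\gamma^2/2$. Then $\langle1_F,1_G*\sigma\rangle>0$, which gives the required pair of points.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:margin}]
Write $\chi=\chi(\E^{n+2})$. By Theorem \ref{thm:davies}, for some large integer $T$ there is a compact set with no $\ell_2$ which lies in an axis-parallel cube of side $T-2$ and has volume at least $T^{n+2}/(2\chi)$. Repeating it with period $T\Z^{n+2}$ gives a closed set $X\subset\E^n\times\E^2$ with no $\ell_2$ and with density $\alpha\ge1/(2\chi)$. The Larman--Rogers bound gives $\log(1/\alpha)\lesssim n$. Put
\[
\gamma=\alpha/8,\qquad b=\lceil C_1\gamma^{-10}\rceil,\qquad J=\lceil300\log(1/\alpha)\rceil.
\]

The \emph{squares of level $j$} are the half-open squares into which the grid $b^{-j}\Z^2$ divides $[0,T)^2$. For $x\in\E^n$ and such a square $Q$, let $\phi(x,Q)$ be the density in $Q$ of the fiber $X_x=\{z:(x,z)\in X\}$. Call $(x,Q)$ \emph{balanced} if $\phi(x,Q')\ge\phi(x,Q)/2$ for at least nine tenths of the $b^2$ squares $Q'\subset Q$ of the next level. Call it \emph{good} if it is balanced and $\phi(x,Q)\ge\alpha/4$.

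We find a level with many good pairs by an entropy increment argument. Choose $(x,z)$ uniformly from $[0,T)^{n+2}$, let $Q_j$ be the square of level $j$ containing $z$, and put $\phi_j=\phi(x,Q_j)$. Then $\Ex\phi_j=\alpha$ and $\Ex[\phi_{j+1}\mid x,Q_j]=\phi_j$. By Jensen's inequality, the numbers $\Phi_j=\Ex[\phi_j\log\phi_j]$ lie in $[\alpha\log\alpha,0]$. Hence $\Phi_{j+1}-\Phi_j\le\alpha/300$ for some $0\le j<J$. The function $\psi(u)=u\log u-u+1$ is nonnegative, and exceeds $0.15$ on $[0,1/2]$. Reading terms with $\phi_j=0$ as zero, we obtain
\[
\frac{\alpha}{300}\ge\Phi_{j+1}-\Phi_j=\Ex\bigl[\phi_j\,\psi(\phi_{j+1}/\phi_j)\bigr]\ge0.015\,\Ex\bigl[\phi_j1_{\{(x,Q_j)\text{ is not balanced}\}}\bigr].
\]
So unbalanced pairs contribute at most $\alpha/4$ to $\Ex\phi_j$, as do pairs with $\phi_j<\alpha/4$. Since $\phi_j\le1$, the pair $(x,Q_j)$ is good with probability at least $\alpha/2$. We can therefore fix a square $Q$ of level $j$ such that the periodic Borel set $Y_0=\{x\in\E^n:(x,Q)\text{ is good}\}$ has density at least $\alpha/2\ge1/(4\chi)$.

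Let $s=b^{-j}$ be the side of $Q$, and let $x,y\in Y_0$. By Lemma \ref{lem:planar}, rescaled to $Q$, every $\rho\in[s/20,s/10]$ is a distance between $X_x$ and $X_y$. As $X$ has no $\ell_2$, we have $\|x-y\|^2+\rho^2\ne1$ for all such $\rho$. Thus $Y_0$ has no distance in
\[
\Bigl[\sqrt{1-s^2/100},\ \sqrt{1-s^2/400}\Bigr],
\]
an interval of length at least $3s^2/800$. Let $Y$ be the dilate of $Y_0$ by the factor that takes the midpoint of this interval to $1$. Then $Y$ has the same density as $Y_0$, and has margin $\epsilon=s^2/(1000n)$. Finally, $\log(1/\epsilon)\le2J\log b+\log(1000n)\lesssim n^2$.
\end{proof}

\subsection{Other auxiliary lemmas}

The constant $3\sqrt3/2$ comes from the following computation, which is taken from \cite[proof of Lemma 2]{D26b}.

\begin{lemma}\label{lem:trim}
Let $w\ge1$ and $\|x-p\|\le1/2$, and suppose that $\|x-q\|^2-\|x-p\|^2\le w\|p-q\|$. Then $q$ lies within distance $\frac{3\sqrt3}{4}w$ of $p+\frac32(x-p)$, and within distance $w+\frac12$ of $x$.
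\end{lemma}

\begin{proof}
Take $p=0$ and put $s=\|q\|$. The hypothesis says that $2\langle x,q\rangle\ge s^2-ws$, so
\[
\bigl\|q-\tfrac32x\bigr\|^2\le s^2-\tfrac32(s^2-ws)+\tfrac9{16}w^2=\tfrac{27}{16}w^2-\tfrac12\bigl(s-\tfrac32w\bigr)^2\le\tfrac{27}{16}w^2.
\]
Also $\|x-q\|^2-\|x\|^2\le w(\|x-q\|+\|x\|)$, which gives $\|x-q\|\le w+\|x\|$.
\end{proof}

To create a margin we will shrink our balls slightly. The following standard fact bounds the loss of volume.

\begin{lemma}\label{lem:shrink}
If $K\subset\E^n$ is finite and $r=\frac12-\frac1{50n}$, then $\Vol(K+B_r)\ge0.96\,v(K)\Vol(B_{1/2})$.
\end{lemma}

\begin{proof}
Let $V_x$ be the Voronoi cell of $x\in K$. Since $V_x$ is convex, the homothety with center $x$ and ratio $2r$ maps $V_x\cap B_{1/2}(x)$ into $V_x\cap B_r(x)$. Summing over $x$ gives $\Vol(K+B_r)\ge(2r)^n\Vol(K+B_{1/2})$, and $(2r)^n\ge1-1/25$.
\end{proof}

A margin also lets us replace the sign-pattern counts of \cite{CF19,CMXZ} by a net.

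\begin{lemma}\label{lem:net}
Let $L\ge2$ and $0<\epsilon\le1/(100n)$, and let $K\subset\E^n$ be a nonempty finite set with diameter at most $L$. There is a family $\mathcal N$ of at most $(L/\epsilon)^{3n^2}$ copies of $K$ with the following property. If some $L\Z^n$-periodic set $A$ with margin $\epsilon$ meets every member of $\mathcal N$, then $\E^n\not\to(\ell_2,K)$.
\end{lemma}

\begin{proof}
Assume that $0\in K$, so that $K\subset B_L$. By the usual volume argument, any subset of a ball of radius $\rho$ in a $d$-dimensional normed space contains an $\eta$-net of size at most $(1+2\rho/\eta)^d$. Choose an $\epsilon/(2L)$-net of the orthogonal group in the operator norm, and an $\epsilon/2$-net of $[0,L]^n$. Let $\mathcal N$ consist of the sets $OK+u$ with $O$ and $u$ in these nets. Then
\[
|\mathcal N|\le(1+4L/\epsilon)^{n^2}(1+2L\sqrt n/\epsilon)^n\le(L/\epsilon)^{2n^2+2n}\le(L/\epsilon)^{3n^2}.
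\]
Given $A$, color $A+B_\epsilon$ red and the rest of $\E^n$ blue. The margin rules out a red $\ell_2$. After a translation by a vector of $L\Z^n$, any copy of $K$ is pointwise within distance $\epsilon$ of a member of $\mathcal N$, so it has a red point.
\end{proof}

\section{Proofs of main theorems}\label{sec:mains}

All three colorings are built in the same way. We fix a period $L$, a margin $\epsilon$, a radius $r$ and an intensity $\lambda$, and write $\nu=\lambda\Vol$. We take a Poisson process of intensity $\lambda$ on $[0,L)^n$ and extend it to an $L\Z^n$-periodic set $P\subset\E^n$. By a \emph{class} we mean a set $p+L\Z^n$ with $p\in P$. For each $p\in P$ we then specify a \emph{piece} $A_p\subset B_r(p)$, in such a way that $A=\bigcup_{p\in P}A_p$ is $L\Z^n$-periodic and has margin $\epsilon$. The following facts and conventions are used each time.

\begin{enumerate}
\item If a Borel set $\Omega$ has diameter less than $L$, then it maps injectively to $\E^n/L\Z^n$. Hence $P\cap\Omega$ is a Poisson process of intensity $\lambda$ on $\Omega$, and its points lie in distinct classes.
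\item By Lemma \ref{lem:net}, it is enough to show that with positive probability $A$ meets every $K'\in\mathcal N$. We will fix $K'$, bound the probability that $A$ misses it, and take a union bound.
\item Once $K'$ is fixed, $\pi(p)$ denotes the point of $K'$ nearest to $p$, with ties broken by a fixed ordering of $K'$. Thus $\pi(p)\in B_r(p)$ for all $p\in K'+B_r$. Our aim is to find $p\in P$ with $\pi(p)\in A_p$.
\end{enumerate}

\subsection{The $1$-separated case}\label{subsec:sep}

We prove a statement about arbitrary finite sets, which will be used again in the next subsection. Let
\[
D_K:=\max_{q\in\E^n}v\bigl(K\cap B_{8/5}(q)\bigr).
\]

\begin{lemma}\label{lem:global}
There is an absolute constant $C_2$ such that $\E^n\not\to(\ell_2,K)$ whenever $R>2$ and $K\subset\E^n$ is a finite set with diameter at most $R-1$ satisfying
\[
v(K)\ge C_2n^2\log(nR)\max\bigl\{(3\sqrt3/2)^n,D_K\bigr\}.
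\]
\end{lemma}

\begin{proof}
Let $M$ be the maximum in the statement, and set
\[
L=R+3,\qquad\epsilon=\frac1{100n},\qquad r=\frac12-2\epsilon,\qquad w=1+4\epsilon,\qquad\lambda=\frac1{200M\Vol(B_{1/2})}.
\]
As in \cite{D26b}, we trim each ball away from the perpendicular bisectors:
\[
A_p=\bigl\{x\in B_r(p):\|x-q\|^2-\|x-p\|^2>w\|p-q\|\text{ for all }q\in P\setminus\{p\}\bigr\}.
\]
Each piece has diameter at most $1-4\epsilon$. If $x\in A_p$ and $y\in A_q$ with $p\ne q$, then adding the two defining inequalities gives $2\langle x-y,p-q\rangle>2w\|p-q\|$, so $\|x-y\|>w$. Thus $A$ has margin $\epsilon$.

Fix $K'\in\mathcal N$. Let $U=K'+B_r$ and $\Omega=K'+B_{8/5}$, so that $\Omega$ has diameter less than $L$. Define
\[
\Gamma=\bigl\{(p,q)\in U\times\E^n:\|\pi(p)-q\|^2-\|\pi(p)-p\|^2\le w\|p-q\|\bigr\}.
\]
By Lemma \ref{lem:trim}, every $(p,q)\in\Gamma$ has $\|\pi(p)-q\|\le w+1/2<8/5$. In particular $\Gamma\subset U\times\Omega$, and every free point $p$ satisfies $\pi(p)\in A_p$.

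We check \eqref{eq:sections}. For fixed $p$, Lemma \ref{lem:trim} places all $q$ with $(p,q)\in\Gamma$ in one ball of radius $3\sqrt3w/4$. This ball has $\nu$-measure at most $w^n/200\le1/100$. For fixed $q$, all $p$ with $(p,q)\in\Gamma$ lie in $(K'\cap B_{8/5}(q))+B_r$, which has $\nu$-measure at most $\lambda D_K\Vol(B_{1/2})\le1/200$.

Lemma \ref{lem:shrink} gives $\nu(U)\ge v(K)/(250M)$, so by Lemma \ref{lem:free},
\[
\Prob(A\cap K'=\emptyset)\le2\exp\left(-\frac{v(K)}{3000M}\right).
\]
Since $\log|\mathcal N|\le3n^2\log(100n(R+3))\lesssim n^2\log(nR)$, this is less than $1/|\mathcal N|$ when $C_2$ is large.
\end{proof}

If $K$ is $1$-separated, then $v$ agrees with cardinality on all subsets of $K$. Lemma \ref{lem:pack} then gives $D_K\le100(5/2)^n\le100(3\sqrt3/2)^n$, and Theorem \ref{thm:sep} follows from Lemma \ref{lem:global}. \qed

\subsection{The general case}\label{subsec:vol}

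We now prove Theorem \ref{thm:vol}. In view of Lemma \ref{lem:global}, the remaining task is to treat sets with $D_K$ large, and for these we may pass to a subset of bounded diameter. The new difficulty is that a single point of $P$ can be in conflict with all the pieces that might meet $K'$. We therefore decide each conflict by a separate coin toss.

\begin{lemma}\label{lem:local}
There is an absolute constant $n_0$ such that $\E^n\not\to(\ell_2,K)$ whenever $n\ge n_0$ and $K\subset\E^n$ is a finite set with diameter at most $4$ and $v(K)\ge500n^43^n$.
\end{lemma}

\begin{proof}
Set
\[
L=10,\quad\epsilon=\frac1{100n},\quad r=\frac12-2\epsilon,\quad\lambda=\frac1{400\Vol(B_{3/2})},\quad N=n^4,\quad k=\left\lceil\frac{\log(202\sqrt n)}{\log(6/5)}\right\rceil.
\]
Since $\log2/\log(6/5)<3.82$, we have $2^k\lesssim n^{1.91}$. For each pair of distinct classes, toss an independent fair coin to choose a winner. We say that $q$ \emph{beats} $p$ if the class of $q$ wins against that of $p$. Define
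\[
A_p=\bigl\{x\in B_r(p):\|x-q\|>3/2\text{ for all }q\in P\text{ that beat }p\bigr\}.
\]
Each piece has diameter at most $1-4\epsilon$, and distinct pieces from one class are at distance at least $9$. If $q$ beats $p$, then $\|x-y\|>3/2-r=1+2\epsilon$ for all $x\in A_p$ and $y\in A_q$. Thus $A$ has margin $\epsilon$.

\smallskip
\emph{Step 1: the centers are not crowded.} Let $\mathcal G$ be the event that every ball of radius $6/5$ contains fewer than $k$ points of $P$. Divide $[0,10)^n$ into $\lceil100\sqrt n\rceil^n$ equal cubes, each of circumradius at most $1/20$. If $\mathcal G$ fails, then by periodicity the ball of radius $5/4$ about the center of one of these cubes contains at least $k$ points of $P$. Such a ball has $\nu$-measure at most $(5/6)^n$, so
\[
\Prob(\mathcal G\text{ fails})\le(101\sqrt n)^n(5/6)^{nk}\le2^{-n}.
\]

\smallskip
\emph{Step 2: few centers have a large effect on $K'$.} Fix $K'\in\mathcal N$. The set $\Omega_0=K'+B_{3/2}$ has diameter less than $L$. By Lemma \ref{lem:shrink} we have $\nu(K'+B_r)\ge N$, so we can choose a Borel set $U_0\subset K'+B_r$ with $\nu(U_0)=N$. Put
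\[
d(q)=\nu\{p\in U_0:\|\pi(p)-q\|\le3/2\},\qquad H=\{q\in\Omega_0:d(q)>1/100\}.
\]
By Fubini's theorem, $\int d(q)\,d\nu(q)=N/400$, so $\nu(H)\le N/4$. Hence
\[
\Prob(|P\cap H|>N)\le e^{-N}\,\Ex e^{|P\cap H|}\le e^{-N+(e-1)N/4}\le e^{-N/2}.
\]
We now condition on $P\cap H$. We assume that it has at most $N$ points, and that no $k$ of them lie in a ball of radius $6/5$. The second assumption holds whenever $\mathcal G$ does.

\smallskip
\emph{Step 3: most of $U_0$ is affected by fewer than $k$ of these centers.} Let $Z$ be the set of $p\in U_0$ such that $B_{3/2}(\pi(p))$ contains at least $k$ points of $P\cap H$. Consider a $k$-element set $Q\subset P\cap H$, and let $B_\rho(y)$ be the smallest ball containing it, so that $\rho>6/5$. The center $y$ is a convex combination $\sum a_qq$ of points $q\in Q$ with $\|q-y\|=\rho$. If $Q\subset B_{3/2}(x)$, then
\[
\frac94\ge\sum_qa_q\|x-q\|^2=\|x-y\|^2+\rho^2,
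\]
and so $\|x-y\|\le9/10$. It follows that every $p\in U_0$ with $Q\subset B_{3/2}(\pi(p))$ lies in $B_{7/5}(y)$. Summing over $Q$, and using $k\log N\lesssim(\log n)^2$, we get for large $n$ that
\[
\nu(Z)\le N^k(14/15)^n\le N/4.
\]

\smallskip
\emph{Step 4: some piece meets $K'$.} Let $U=U_0\setminus(H\cup Z)$ and $\Omega=\Omega_0\setminus H$. Then $\nu(U)\ge N/2$. Under our conditioning, $U$ is a fixed set and $P\cap\Omega$ is still a Poisson process of intensity $\lambda$. The relation
\[
\Gamma=\{(p,q)\in U\times\Omega:\|\pi(p)-q\|\le3/2\}
\]
satisfies \eqref{eq:sections}, by the choice of $\lambda$ and the definition of $H$. By Lemma \ref{lem:free}, with probability at least $1-2e^{-N/24}$ there are at least $N/8$ free points.

Condition on all of $P$, and suppose that this happens. If $p$ is free, then all points of $P\setminus\{p\}$ in $B_{3/2}(\pi(p))$ lie in $H$. There are fewer than $k$ of them because $p\notin Z$. With probability at least $2^{-k}$ the point $p$ beats them all, in which case $\pi(p)\in A_p$. These events are independent for different free points. Indeed, each relevant coin is tossed between a free point, which is outside $H$, and a point of $H$, and the points of $P\cap\Omega_0$ lie in distinct classes. So no coin is used twice.

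Altogether, for large $n$,
\[
\Prob(\mathcal G\text{ holds and }A\cap K'=\emptyset)\le e^{-N/2}+2e^{-N/24}+\exp(-2^{-k}N/8)\le\exp(-n^{2.05}).
\]
The probability that $A$ misses some member of $\mathcal N$ is therefore at most $2^{-n}+(1000n)^{3n^2}\exp(-n^{2.05})$, which is less than $1$ for large $n$.
\end{proof}

Let $K$ be as in the first part of Theorem \ref{thm:vol}. Suppose first that $n\ge n_0$ and $D_K\ge500n^43^n$. Then Lemma \ref{lem:local} applies to some subset $K\cap B_{8/5}(q)$, and a coloring with no blue copy of this subset has no blue copy of $K$. In every other case $D_K\lesssim n^43^n$; for $n<n_0$ this follows from the trivial bound $D_K\le(21/5)^n$. Lemma \ref{lem:global} then applies, provided $C$ is large.

For the second part we use an observation from \cite{CF19}: every subset $K$ of the unit sphere satisfies $\E^n\to(\ell_2,K)$. Indeed, in a coloring with no red $\ell_2$, either all points are blue or the unit sphere around a red point is blue. If $K$ is a finite $\eta$-net of the unit sphere, then $K+B_{1/2}$ contains all $x$ with $1/2+\eta\le\|x\|\le3/2-\eta$. Hence $v(K)\ge(3-2\eta)^n-(1+2\eta)^n>3^n-2$ for small $\eta$. This proves Theorem \ref{thm:vol}. \qed

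\subsection{The $t$-separated case}\label{subsec:chi}

Finally we prove Theorem \ref{thm:chi}. Write $\chi=\chi(\E^{n+2})$, take $Y$ and $\epsilon$ from Lemma \ref{lem:margin}, and set
\[
L=3R,\qquad r=\frac t2,\qquad\rho=r+1+2\epsilon,\qquad\lambda=\frac1{5000\Vol(B_\rho)}.
\]
Since $t\ge6$, we have $\rho\le7t/10$. Also $t<R$, because $K$ has at least two points. For each class, independently, translate $Y$ by a uniformly random vector from a fundamental domain of its period lattice. Write $Y_p$ for the translate assigned to the class of $p$, and define
\[
A_p=\bigl\{x\in B_r(p):x-p\in Y_p,\text{ and }\|x-q\|>\rho\text{ for all }q\in P\setminus\{p\}\bigr\}.
\]
Each piece lies in a translate of $Y$, and points in different pieces are more than $\rho-r=1+2\epsilon$ apart. Thus $A$ has margin $\epsilon$.

Fix $K'\in\mathcal N$, and let
\[
U=K'+B_r,\qquad\Omega=K'+B_\rho,\qquad\Gamma=\{(p,q)\in U\times\Omega:\|\pi(p)-q\|\le\rho\}.
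\]
The diameter of $\Omega$ is less than $L$. The first condition in \eqref{eq:sections} holds by the choice of $\lambda$. For the second, Lemma \ref{lem:pack}, scaled by $t$, shows that any ball $B_\rho(q)$ contains at most $50$ points of $K'$. So the set of $p$ with $(p,q)\in\Gamma$ has $\nu$-measure at most $50\nu(B_r)\le1/100$. The balls that make up $U$ have disjoint interiors, and $\rho/r\le(1+2/t)(1+\epsilon)$. Hence
\[
\mu:=\nu(U)=\frac{|K|}{5000}\left(\frac r\rho\right)^n\ge\frac{|K|}{10^4(1+2/t)^n}.
\]

By Lemma \ref{lem:free}, with probability at least $1-2e^{-\mu/12}$ there are at least $\mu/4$ free points. A free point $p$ satisfies $\pi(p)\in A_p$ as soon as $\pi(p)-p\in Y_p$. Given $P$, the latter events are independent, and each has probability equal to the density of $Y$, which is at least $1/(4\chi)$. Therefore
\[
\Prob(A\cap K'=\emptyset)\le2e^{-\mu/12}+e^{-\mu/(16\chi)}\le3\exp\left(-\frac{Cn^4\log R}{16\cdot10^4}\right).
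\]
On the other hand, $\log|\mathcal N|\le3n^2\log(3R/\epsilon)\lesssim n^4\log R$. If $C$ is large, then with positive probability $A$ meets every member of $\mathcal N$, and Theorem \ref{thm:chi} follows. \qed

\end{document}
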